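# Complete integrability in dimension three is a $C^\infty$ invariant but not a $C^r$ invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinheiro and Reis showed that having two independent holomorphic first integrals is not a topological invariant of foliations by curves on $(\mathbb C^3,0)$. They conjectured that it is one in the absence of dicritical invariant surfaces. We disprove this conjecture, and we show that invariance also fails for isolated singularities. In both cases the equivalence can be taken of class $C^r$ for any finite $r$, and the second foliation has no nonconstant formal first integral. This regularity is optimal, because complete integrability on $(\mathbb C^3,0)$ is a $C^\infty$ invariant. To prove this we show that two independent formal first integrals always yield two independent holomorphic ones, which answers a question of Cerveau.

## 1. Introduction

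We consider germs of holomorphic vector fields on $(\mathbb C^n,0)$ whose zero set has codimension at least two. Functions or formal series are *independent* if the wedge product of their differentials is nonzero. A vector field is *completely integrable* if it has $n-1$ independent holomorphic first integrals.

Two vector fields are *$C^r$-equivalent* if a germ of $C^r$ diffeomorphism maps the zero set and the leaves of one to those of the other. An invariant surface is *dicritical* if it contains infinitely many separatrices.

### Previous results

In dimension two, Mattei and Moussu [MM] proved that having a holomorphic first integral is a topological invariant, and that it is equivalent to having a formal one. Having a meromorphic first integral is not a topological invariant [Su, CM].

Pinheiro and Reis [PR, Theorem 1.1] constructed two topologically equivalent vector fields on $(\mathbb C^3,0)$, only one of which is completely integrable. Their fields vanish along a curve, and the non-integrable one still has the first integral $yz$. The obstruction is Suzuki's foliation [Su], placed on a dicritical invariant plane. They proposed the following.

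**Conjecture** [PR, Conjecture 1.2]. *If two foliations by curves on $(\mathbb C^3,0)$ are topologically equivalent and have no dicritical invariant surface, then one is completely integrable if and only if the other is.*

For isolated singularities, Ribón [Ri] proved that complete integrability forces infinitely many separatrices, removing a genericity hypothesis from [PR]. Topological criteria for complete integrability, under additional hypotheses, are given in [CS, Ri]. We know of no earlier counterexample to topological invariance with an isolated singularity.

Cerveau asked whether one, or two, formal first integrals of a vector field on $(\mathbb C^3,0)$ force holomorphic ones. Belotto da Silva, Klimeš, Rebelo and Reis [BKRR] showed that one is not enough. They left open whether two independent formal first integrals force even one holomorphic first integral. The best result they record is Malgrange's theorem [Ma], which requires $dF\wedge dG$ to vanish only in codimension at least two.

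### New results

**Theorem A.** *Let $n\ge3$ and $r\ge1$. On $\mathbb C^n$, with coordinates $(x,y,z,w_1,\dots,w_{n-3})$, put $D_1=2x\partial_x+y\partial_y$, $D_2=\partial_z$, $D_{j+2}=\partial_{w_j}$, and*
$$X=x\partial_y+2y\partial_z,\qquad Y=X+x^{r+1}\sum_{j=1}^{n-1}\frac{D_j}{1-jz}.$$

1. *A germ of $C^r$ diffeomorphism conjugates the local complex flows of $X$ and $Y$.*
2. *For both fields, every germ of invariant curve through a singular point lies in the singular set $\{x=y=0\}$.*
3. *$X$ is completely integrable, while $Y$ has no nonconstant first integral in the fraction field of $\mathbb C[[x,y,z,w]]$.*

For $n=3$, part 2 excludes dicritical invariant surfaces. **Hence the conjecture is false.**

**Theorem B.** *Let $E=x\partial_x+y\partial_y+z\partial_z$, $F=x^3yz^2(y-z)^2$, and*
$$X=x(5x-3y-4z)\partial_x+y(5y-3x-4z)\partial_y+z(4z-3x-3y)\partial_z,$$
$$Y_m=X+4x^3(y-z)^2F^mE\qquad(m\ge1).$$
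*Both fields have an isolated singularity at $0\in\mathbb C^3$. The field $X$ is completely integrable, and $Y_m$ has no nonconstant formal first integral. For each finite $r$, they are $C^r$-equivalent when $m$ is large enough.*

**Theorem C.** *If a holomorphic vector field on $(\mathbb C^3,0)$ has two independent formal first integrals, then it has two independent holomorphic first integrals. Consequently, complete integrability on $(\mathbb C^3,0)$ is invariant under $C^\infty$ equivalence.*

Thus, for $r\in\{0,1,2,\dots,\infty\}$, complete integrability on $(\mathbb C^3,0)$ is a $C^r$ invariant exactly when $r=\infty$.

We write $\varphi^X_\theta$ for the flow of $X$, continued along the segment $[0,\theta]\subset\mathbb C$.

## 2. Proof of Theorem A

The functions $x$, $q=y^2-xz$ and $w_j$ are independent first integrals of $X$. Both fields have zero set $\{x=y=0\}=\{x=q=0\}$. Therefore no leaf of $X$ accumulates at a singular point, and part 2 follows from part 1.

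Put $W=Y-X$ and $N=2r+1$. We have
$$\varphi^X_\theta(x,y,z,w)=(x,\;y+x\theta,\;z+2y\theta+x\theta^2,\;w).$$
For $\lambda>0$ let $S_\lambda(x,y,z,w)=(\lambda^2x,\lambda y,z,w)$. Then
$$S_\lambda^*X=\lambda X,\qquad S_\lambda^*Y=\lambda(X+\lambda^NW).\tag{1}$$

### A time function

Fix $\varepsilon=1/(40n)$ and let $\Omega=\{(x,y)\neq0,\ |z|<\varepsilon/2\}$. On the part of $\Omega$ where $|q|>\varepsilon|x|$, define
$$s=y\,(1+xz/q)^{-1/2},$$
using the principal branch. Then $s^2=q$, so $s$ is locally constant on leaves. Also $|y+s|\ge|y|>0$.

Let $\chi$ be a smooth function of $|x/q|\in[0,\infty]$ with values in $[0,1]$. Choose it equal to $0$ where $|q|\le2\varepsilon|x|$ and to $1$ where $|q|\ge3\varepsilon|x|$. Put
$$\tau=\frac{y-\chi s}{x}.$$
Where $\chi=1$ this equals $z/(y+s)$, so $\tau$ is smooth on all of $\Omega$. For small complex $\theta$ and all $\lambda>0$,
$$\tau(\varphi^X_\theta p)=\tau(p)+\theta,\qquad \tau(S_\lambda p)=\tau(p)/\lambda.\tag{2}$$

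We claim that $|2y\tau|+|x\tau^2|\le32\varepsilon$ on $\Omega$.

- If $|q|\le3\varepsilon|x|$, then $|y|$ and $|\chi s|$ are at most $2\sqrt{\varepsilon|x|}$. So $|\tau|\le4\sqrt{\varepsilon/|x|}$, and each term is at most $16\varepsilon$.
- Otherwise $|\tau|\le|z/y|$ and $|xz|\le|y|^2$, so each term is at most $\varepsilon$.

Hence the orbit segment from $p\in\Omega$ to $\varphi^X_{-\tau(p)}p$ stays in $\{|z|<1/n\}$, where $W$ is holomorphic.

### The conjugacy

Let $\rho=(|x|^2+|y|^4)^{1/4}$ and $K=\{\rho=1,\ |z|\le\varepsilon/4,\ |w|\le1\}$. Define
$$H_\mu(p)=\varphi^{X+\mu W}_{\tau(p)}\bigl(\varphi^X_{-\tau(p)}p\bigr).$$
Since $K$ is compact, $H_\mu(p)$ is defined and smooth in $(\mu,p)$ for small $\mu$ and $p$ near $K$. As $H_0=\mathrm{id}$, every derivative in $p$ of $H_\mu-\mathrm{id}$ is $O(|\mu|)$ on $K$.

By (1) and (2), for small $\lambda$ the map $h=H_1$ is defined near $S_\lambda K$, and there
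$$h=S_\lambda\circ H_{\lambda^N}\circ S_\lambda^{-1}.$$
We have $\|S_\lambda\|\le1$ and $\|S_\lambda^{-1}\|\le\lambda^{-2}$. So the derivatives of order $j$ of $h-\mathrm{id}$ are $O(\rho^{N-2j})$. For $j\le r$ they tend to zero as $\rho\to0$.

Therefore $h$ extends by the identity across $\{x=y=0\}$ as a $C^r$ map with $Dh(0)=I$. Finally, (2) gives $h(\varphi^X_\theta p)=\varphi^Y_\theta(h(p))$ for small $\theta$. This proves part 1.

### Absence of first integrals

Let $\mathcal S=\mathbb C[[z,w]][v]$ and let $L$ be its fraction field. The substitution $x=t^2$, $y=tv$ embeds the formal meromorphic functions in $L((t))$. It gives $D_1=t\partial_t$ and
$$t^{-1}Y=\delta+t^N\sum_j\frac{D_j}{1-jz},\qquad \delta=\partial_v+2v\partial_z.$$

Suppose that $f=\sum_{i\ge\nu}f_it^i$ is a nonconstant first integral. After subtracting a constant, we may assume that its leading term $f_\nu t^\nu$ is nonconstant. Put $a_j=t^{-\nu}D_j(f_\nu t^\nu)\in L$. Comparing coefficients gives
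$$\delta f_\nu=0,\qquad \delta f_{\nu+N}+\sum_j\frac{a_j}{1-jz}=0.$$
The $D_j$ commute with $\delta$, so $\delta a_j=0$. The $a_j$ are not all zero, since otherwise every partial derivative of $f_\nu t^\nu$ would vanish.

The convergent series
$$M_j(v,z)=\int_0^v\frac{d\sigma}{1-j(z-v^2+\sigma^2)}$$
is odd in $v$ and satisfies $\delta M_j=1/(1-jz)$. Thus $\delta$ kills $f_{\nu+N}+\sum a_jM_j$.

In the coordinates $(v,z-v^2,w)$ we have $\delta=\partial_v$. So every element of $\operatorname{Frac}\mathbb C[[v,z,w]]$ killed by $\delta$ is even in $v$. Taking odd parts, we get $\sum a_jM_j\in L$.

This is a nontrivial linear relation over $\mathcal S$ among $1,M_1,\dots,M_{n-1}$. Divide it by the largest power of $z$ dividing all its coefficients, set $z=0$, and take the coefficient of a suitable monomial in $w$. We obtain a nontrivial relation
$$b_0(v)+\sum_j b_j(v)M_j(v,0)=0,\qquad b_j\in\mathbb C[v].$$

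The function
$$M_j(v,0)=v\int_0^1\frac{d\sigma}{1+jv^2(1-\sigma^2)}$$
is holomorphic for $|v|<j^{-1/2}$. Let $j\ge1$ be the largest index with $b_j\ne0$. The relation extends $M_j(v,0)$ meromorphically to $v=i/\sqrt j$. But for $0<u<1$,
$$\bigl|M_j(iu/\sqrt j,0)\bigr|=\frac{\arcsin u}{\sqrt{j(1-u^2)}}.$$
This grows like $(1-u)^{-1/2}$ as $u\to1$, which is impossible for a meromorphic function. ∎

## 3. Proof of Theorem B

Write $X=8X_0-\ell E$, where $X_0=x^2\partial_x+y^2\partial_y+z^2\partial_z$ and $\ell=3x+3y+4z$.

At a zero of $X$ other than the origin, each coordinate is $0$ or $\ell/8$, and $\ell\ne0$. Then $8$ would be a sum of some of the numbers $3,3,4$, which it is not. So $X$ has an isolated zero. The same holds for $Y_m$, because $\|X(p)\|\ge c\|p\|^2$ and $Y_m-X$ has higher order.

For distinct coordinates $\xi,\eta$ we have
$$X\xi=(8\xi-\ell)\xi,\qquad X(\xi-\eta)=(8\xi+8\eta-\ell)(\xi-\eta).$$
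It follows that $F$ and $G=x^2yz^3(y-z)(x-y)$ are first integrals. Both are homogeneous of degree $8$ and their ratio is nonconstant, so they are independent.

Put $P=x^3(y-z)^2$ and $u=P/(x-y)$. The same formulas give
$$Xu=4P,\qquad X(u^2y/x)=0.\tag{3}$$
Let $k=8m+4$ and $g=4PF^m$. Then $g$ is homogeneous of degree $k+1$, and $Y_m=X+gE$.

### The equivalence

We remove the pole of $u$ by adding a function that is constant on leaves. In a small ball, cover $\{P\neq0\}$ by its open subsets
$$\Omega_1=\{|x-y|<|x|/2\},\qquad \Omega_2=\{|x-y|>|x|/3\}.$$
On $\Omega_1$ let $J=u\sqrt{y/x}$, with the principal branch. By (3), $1/J$ is a holomorphic first integral there.

Choose a smooth function $\kappa$ on $\mathbb C$ with $\kappa(\zeta)=1/\zeta$ for $|\zeta|\ge1$. Define
$$\beta=\frac{P}{x(1+\sqrt{y/x})}+\kappa(1/J)\ \text{ on }\Omega_1,\qquad \beta=u\ \text{ on }\Omega_2.$$
The first summand in the first formula equals $u-J$. On $\Omega_1\cap\Omega_2$ we have $|J|\le4|x|^2|y-z|^2<1$, so the two definitions agree. Thus $\beta$ is smooth on $\{P\ne0\}$, with $X\beta=4P$ and $\bar X\beta=0$.

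Fix $r\ge1$. All derivatives of $\kappa$ are bounded, $|x|\ge|P|$ in a small ball, and $|x-y|>|x|/3$ on $\Omega_2$. Hence the derivatives of $\beta$ of order at most $r$ are $O(|P|^{-c})$ for some $c=c(r)$.

Since $P$ divides $F$, for large $m$ the function $\psi=F^m\beta$ and its derivatives of order at most $r$ are $O(|P|^2)$. So $\psi$ extends by zero to a $C^r$ function on the ball, and
$$\psi(0)=0,\qquad X\psi=g,\qquad\bar X\psi=0.$$

Set $\lambda=(1-k\psi)^{-1/k}$ and $h(p)=\lambda(p)p$. Then $h$ is $C^r$ and $Dh(0)=I$. Along an orbit $p(\theta)$ of $X$, the map $h$ is holomorphic, and
$$\frac{d}{d\theta}h(p)=\lambda X(p)+\lambda^{k+1}g(p)\,p=\lambda^{-1}Y_m(h(p)).$$
So $h$ is a $C^r$ equivalence.

### Absence of first integrals

First we show that $X$ has no nonzero homogeneous rational first integral $H$ of degree $8d+4$. If it had one, $H^2/F^{2d+1}$ would be killed by $X$ and $E$, hence by $X_0$. It would then be a nonzero constant on a generic orbit
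$$\theta\mapsto\Bigl(\frac1{a-\theta},\frac1{b-\theta},\frac1{c-\theta}\Bigr)$$
of $X_0$. But $F=(y/x)\,(x^2z(y-z))^2$. So $y/x=(a-\theta)/(b-\theta)$ would be a square in $\mathbb C(\theta)$, which is false.

Now suppose that $Y_m$ has a nonconstant formal first integral. Subtract its constant term and expand it in homogeneous polynomials as $\sum_{j\ge\nu}f_j$, with $\nu\ge1$ and $f_\nu\ne0$. Then $Xf_\nu=0$ and $Xf_{j+k}=-jgf_j$. Put
$$U_i=\frac{(-1)^if_{\nu+ik}}{\prod_{l=0}^{i-1}(\nu+lk)},\qquad U(\eta)=\sum_{i\ge0}U_i\eta^i.$$
Then $XU=\eta gU$.

The rational function $\psi_0=F^mu$ is homogeneous of degree $k$ and satisfies $X\psi_0=g$. So the coefficient of $\eta^i$ in $e^{-\eta\psi_0}U(\eta)/U_0$ is a rational first integral of $X$, homogeneous of degree $ik$. For odd $i$ we have $ik\equiv4\pmod 8$, so this coefficient vanishes. Therefore
$$U(\eta)=e^{2\eta\psi_0}U(-\eta).$$

Substitute $\eta=(x-y)\zeta$. Let $d=\min_i\,(i+\operatorname{ord}_{x-y}U_i)$. Since the $U_i$ are polynomials, only finitely many $i$ attain this minimum. Divide by $(x-y)^d$ and set $y=x$. We obtain a nonzero polynomial $Q\in\mathbb C[x,z][\zeta]$ with
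$$Q(\zeta)=e^{2\alpha\zeta}Q(-\zeta),\qquad \alpha=(F^mP)|_{y=x}\neq0.$$
At a generic point $(x,z)$, this says that a nonconstant exponential is a rational function, a contradiction. ∎

## 4. Holomorphic invariants of a formal map in two variables

This section contains the main step towards Theorem C.

### Tools

All analytic germs are reduced. If $V$ is an irreducible germ, its completed local ring $\widehat{\mathcal O}_V$ is a domain of dimension $\dim V$. A map of irreducible germs is *dominant* if its generic rank equals the dimension of the target.

The *formal rank* of a holomorphic map $a:V\to(\mathbb C^N,0)$ is $\dim\widehat{\mathcal O}_{\mathbb C^N,0}/\ker a^*$. It is always at least the generic rank. In particular, pullback by a dominant map is injective on completed local rings.

**Gabrielov's rank theorem** [Ga, BCR]. *If the generic rank and the formal rank of $a$ are both $d$, then the smallest analytic germ containing the image of $a$ has dimension $d$.*

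That germ is irreducible and $a$ dominates it. So every formal series in $\ker a^*$ vanishes on it, that is, is zero in its completed local ring. We may allow $V$ to be singular, since by resolution of singularities it is dominated by a smooth germ.

A *formal map of rank two* will mean a pair $\Phi=(F,G)$ of independent formal series without constant term.

**Lemma 1.** *Let $\Phi$ be a formal map of rank two on $(\mathbb C^n,0)$.*

1. *Suppose a prime ideal of $\mathbb C[[p,p']]$ contains both components of $\Phi(p)-\Phi(p')$, but no nonzero series in $p$ alone. Then it has height at least two.*
2. *Suppose $\Phi\circ a=\Psi\circ b$, where $a:V\to(\mathbb C^n,0)$ is dominant, $b:V\to(\mathbb C^2,0)$ is holomorphic, and $\Psi$ is formal. Then $b$ is dominant and $\Psi$ has rank two.*

*Proof.* (1) Otherwise the ideal is principal. It then contains all $2\times2$ Jacobian minors of any two of its elements. But one such minor of $\Phi(p)-\Phi(p')$ is a nonzero series in $p$.

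(2) We may take $V$ smooth. The matrix $D\Phi\circ a$ has rank $2$ and $Da$ has rank $n$, so $D(\Phi\circ a)$ has rank $2$. Now apply the chain rule to $\Psi\circ b$. ∎

The next lemma is a special case of classical results of Holmann and Kaup [Ho, Ka]. We recall the argument.

**Lemma 2.** *Let $\Sigma$ be a normal surface. Let $R\subset\Sigma^2$ be a closed analytic set of pure dimension two which is an equivalence relation with discrete classes. Then $\Sigma/R$ is a normal surface, and the quotient map $\varpi$ is holomorphic and open. Invariant holomorphic functions on an open set $N$ descend to holomorphic functions on $\varpi(N)$.*

*Proof.* The projections $R\to\Sigma$ have discrete fibres and $\Sigma$ is locally irreducible, so they are open. Hence $\varpi$ is open. Since $R$ is closed, the quotient is Hausdorff.

Fix $c\in\Sigma$ and a small relatively compact neighbourhood $N$ whose closure meets the class of $c$ only at $c$. Choose a smaller connected neighbourhood $N_1$ whose points have no equivalents on $\partial N$. Let $N_2$ be the saturation of $N_1$ in $N$. Then $R\cap N_2^2\to N_2$ is a finite branched covering.

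The multisymmetric functions of its fibres give a holomorphic map from $N_2$ to an affine space, whose fibres are the classes in $N_2$. Near $c$ this map is finite, so its image is an analytic surface homeomorphic to an open subset of $\Sigma/R$. The map is open onto this image. So the image is locally irreducible, and its normalization is a homeomorphism.

Use these normalizations as charts. By Riemann's extension theorem, their holomorphic functions are exactly the invariant holomorphic functions. In particular, the charts are compatible. ∎

### The main step

**Proposition 3.** *Let $\Phi=(F,G)$ be a formal map of rank two on $T=(\mathbb C^2,0)$. There is a dominant holomorphic map $f:T\to(\mathbb C^2,0)$ such that, for all dominant holomorphic maps $a,b:V\to T$,*
$$\Phi\circ a=\Phi\circ b\quad\Longrightarrow\quad f\circ a=f\circ b.$$

We will blow up $T$, take the quotient by the convergent part of the relation $\Phi(p)=\Phi(p')$, and contract the image of the exceptional curve. Write $\mathfrak m$ for the maximal ideal of $\widehat{\mathcal O}_T=\mathbb C[[x,y]]$.

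**Step 1. The relation.** Call an irreducible analytic surface germ in $T\times T$ *admissible* if both its projections are dominant and $\Phi(p)-\Phi(p')$ vanishes on it. By Lemma 1(1), its formal ideal is a minimal prime of the ideal generated by $\Phi(p)-\Phi(p')$. So there are finitely many admissible germs. Their union $R_0$ is symmetric and contains the diagonal.

If $a,b$ are dominant and $\Phi\circ a=\Phi\circ b$, then $(a,b)$ has generic rank at least two. By Lemma 1(1), it has formal rank at most two. Gabrielov's theorem gives
$$(a,b)(V)\subset R_0.\tag{4}$$
It therefore suffices to find a dominant $f$ with $f(p)=f(p')$ on $R_0$.

**Step 2. Ratios along the common factors of $F$ and $G$.** By a *pair* we mean $(A,B)=(P(F,G),Q(F,G))$, where $P,Q\in\mathbb C[u,v]$ are coprime and vanish at $0$.

*Claim. For each common irreducible factor $e$ of $F$ and $G$, there is a pair with $\operatorname{ord}_eA=\operatorname{ord}_eB$ such that $A/B$ is nonconstant on the formal curve $e=0$.*

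This is a formal analogue of [PR, Proposition 3.4] and [Ri, Proposition 1]. To prove it, let $j=\operatorname{Jac}(F,G)\ne0$. The derivations $\operatorname{Jac}(\cdot,G)/j$ and $\operatorname{Jac}(F,\cdot)/j$ act on $\mathbb C[F,G]$ as $\partial_u$ and $\partial_v$. Each lowers $\operatorname{ord}_e$ by at most $c_0=1+\operatorname{ord}_ej$. Differentiating a nonzero polynomial $P$ down to a nonzero constant, we get
$$0\le\operatorname{ord}_eP(F,G)\le c_0\deg P.$$

Suppose the claim fails. Then any two elements of $\mathbb C[F,G]$ of equal order have constant ratio on $e=0$. Indeed, after cancelling common polynomial factors, either they form a pair or both polynomials are nonzero at $0$.

It follows that the nonzero polynomials of degree at most $d$ realize $(d+1)(d+2)/2$ different orders. For large $d$ this contradicts the bound above, which proves the claim.

**Step 3. A blow-up.** Fix a finite list of pairs, consisting of $(F,G)$ and one pair from Step 2 for each $e$.

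For each pair write $A/B=A^\circ/B^\circ$ in lowest terms in $\mathbb C[[x,y]]$. The ideal $I=(A^\circ,B^\circ)$ contains a power of $\mathfrak m$. Choose nonzero polynomials $A',B'$ congruent to $A^\circ,B^\circ$ modulo $\mathfrak mI$. By Nakayama's lemma they generate $I$.

Let $\pi:\Sigma\to T$ be the normalization of the graph of the meromorphic map $T\dashrightarrow\prod\mathbb P^1$ given by the ratios $A'/B'$. It is proper, and it is an isomorphism away from $C=\pi^{-1}(0)$. The set $C$ is a point or a connected compact curve.

Let $c\in C$. One of $A',B'$ divides the other at $c$. So $\rho=A/B$ or its inverse belongs to $\widehat{\mathcal O}_{\Sigma,c}$, and it agrees with the corresponding polynomial ratio modulo $\mathfrak m\widehat{\mathcal O}_{\Sigma,c}$. Since normalization is finite, *on every branch of $C$ some $\rho$ is nonconstant*.

Let $\mathfrak a_c\subset\widehat{\mathcal O}_{\Sigma,c}$ be generated by $F$, $G$ and all the $\rho-\rho(c)$, where we use $1/\rho$ if $\rho(c)=\infty$. Then
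$$\mathfrak a_c\ \text{contains a power of the maximal ideal.}\tag{5}$$
Otherwise $\mathfrak a_c$ vanishes along a nonconstant formal arc $\gamma$. By the previous paragraph, $\gamma$ does not lie in $C$. So $\pi\circ\gamma$ parametrizes a curve $e=0$ with $e$ dividing $F$ and $G$. The ratio chosen for $e$ is nonconstant along this arc, a contradiction.

**Step 4. The quotient.** Let $R\subset\Sigma^2$ be the closure of the lift of $R_0\cap(T\setminus0)^2$. It is analytic of pure dimension two, reflexive and symmetric.

Consider a branch of $R$ at $(c_1,c_2)\in C^2$. Both its projections are dominant, and the two pullbacks of $\Phi$ agree on it. So the two pullbacks of each $\rho$ agree. Hence $\mathfrak a_{c_1}$ and $\mathfrak a_{c_2}$ generate the same ideal in its completed local ring. By (5), both projections are finite at $(c_1,c_2)$.

Since $C$ is compact, after shrinking $T$ the projections $R\to\Sigma$ have discrete fibres. They are therefore open.

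For transitivity, consider
$$R^{(2)}=\{(p_1,p_2,p_3):(p_1,p_2)\in R,\ (p_2,p_3)\in R\}.$$
Its three projections to $\Sigma$ are open. So each of its branches at a point of $C^3$ dominates every factor. On such a branch $\Phi(\pi p_1)=\Phi(\pi p_3)$, and (4) gives $(\pi p_1,\pi p_3)\in R_0$. Thus $(p_1,p_3)\in R$ at generic points of the branch, and hence at all its points. By compactness of $C^3$, the relation $R$ is transitive after a further shrinking of $T$.

Lemma 2 now gives a normal surface $\Sigma'=\Sigma/R$ and a map $\varpi:\Sigma\to\Sigma'$. Put $C'=\varpi(C)$.

It suffices to find two independent holomorphic functions near $C'$. Their pullbacks to $\Sigma$ descend to $T$ and, after subtracting constants, give $f$. If $C$ is a point, this is immediate. So assume that $C$, and hence $C'$, is a connected compact curve.

**Step 5. Formal descent.** Let $c'\in C'$, and let $c_1,\dots,c_l$ be the points of $C$ above it. By Lemma 2, the sequence
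$$0\to\mathcal O_{\Sigma',c'}\to\bigoplus_i\mathcal O_{\Sigma,c_i}\to\bigoplus_{i,j}\mathcal O_{R,(c_i,c_j)}$$
is exact, where the last map is the difference of the two pullbacks. These are finite $\mathcal O_{\Sigma',c'}$-modules, so the sequence stays exact after completion. Hence each $H\in\mathbb C[F,G]$ defines an element $H_{c'}\in\widehat{\mathcal O}_{\Sigma',c'}$ which pulls back to $H$ at every $c_i$.

**Step 6. Contraction.** Choose resolutions $S\to\Sigma'$ and $\widetilde S\to\Sigma$ such that $\varpi$ lifts to a holomorphic map $\omega:\widetilde S\to S$. We may assume that the preimages $D=\bigcup D_i$ of $C'$ and $\widetilde D$ of $C$ have simple normal crossings. The curve $D$ is connected.

Since $\varpi$ is open and the resolutions are proper, $\omega(\widetilde D)=D$. For each $i$, choose a component $\widetilde D_i$ of $\widetilde D$ mapping onto $D_i$. We arrange that $\widetilde D_1$ is the strict transform of a component of $C$. By Step 3, some pair $(A,B)$ has nonconstant ratio on $\widetilde D_1$.

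Let $H$ be a nonzero linear combination of $A$ and $B$. Its order along $\widetilde D_i$ is the same at every point of $\widetilde D_i$, because it equals the order of any sufficiently long Taylor polynomial of $H$. Put
$$\nu_i=\frac{\operatorname{ord}_{\widetilde D_i}H}{\operatorname{ord}_{\widetilde D_i}\omega^*D_i}>0,\qquad Z=\sum_i\nu_iD_i.$$

At each $s\in D$, Step 5 gives a formal function $H_s\in\widehat{\mathcal O}_{S,s}$. If $s\in D_i$, pulling back to a point of $\widetilde D_i$ above $s$ shows that $H_s$ has order exactly $\nu_i$ along $D_i$. So $Z$ is an integral divisor, and $H_s$ is divisible by a local equation $\zeta$ of $Z$.

At each point of $\widetilde D_i$, the restriction of $H/\omega^*\zeta$ to $\widetilde D_i$ is therefore a nonzero formal power series. These restrictions do not change when $H$ is replaced by a long Taylor polynomial. So they are the expansions of a meromorphic section of $\omega^*\mathcal O(-Z)|_{\widetilde D_i}$, and this section is nonzero and has no poles. The bundle thus has nonnegative degree, which gives
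$$Z\cdot D_i\le0\quad\text{for all }i.$$

Two generic linear combinations of $A$ and $B$ give the same $Z$. The corresponding sections on $\widetilde D_1$ have nonconstant ratio, so $Z\cdot D_1<0$.

For real numbers $t_i$ we have the identity
$$\Bigl(\sum_it_i\nu_iD_i\Bigr)^2=\sum_it_i^2\,\nu_i\,(Z\cdot D_i)-\sum_{i<j}\nu_i\nu_j\,(D_i\cdot D_j)\,(t_i-t_j)^2.$$
Since $D$ is connected, it shows that the intersection matrix of $D$ is negative definite.

By Grauert's criterion [Gr], a connected compact curve with negative definite intersection matrix contracts to a point of a normal surface. So there are two independent holomorphic functions near $D$. They descend to the normal surface $\Sigma'$ near $C'$. This proves Proposition 3. ∎

## 5. Proof of Theorem C

Let $X$ have two independent formal first integrals, forming a formal map $\Phi$ of rank two. We may assume $X(0)=0$. Call an analytic germ *invariant* if $X$ is tangent to it. This includes curves of zeros of $X$.

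**Step 1. A transverse surface.** *There is a smooth surface germ $T$ through $0$ containing no invariant germ of positive dimension.*

Let $\mathcal P$ be the space of polynomials of degree at most $3$ vanishing at $0$. These realize every $2$-jet at any point $p\ne0$. So if $X(p)\ne0$, the conditions
$$P(p)=XP(p)=X^2P(p)=0$$
are three independent linear conditions on $P\in\mathcal P$.

By Sard's theorem, for almost every $P$ the points $p$ with $X(p)\neq0$ satisfying them form a discrete set. Almost every $P$ also has $dP(0)\ne0$ and does not vanish identically on any curve of zeros of $X$. Take $T=\{P=0\}$ for such a $P$.

The map $T\times\mathbb C\to\mathbb C^3$, $(p,\theta)\mapsto\varphi^X_\theta p$, is then dominant. Since $\Phi(\varphi^X_\theta p)=\Phi(p)$, Lemma 1(2) shows that $\Phi|_T$ has rank two. Let $f:T\to(\mathbb C^2,0)$ be given by Proposition 3 for $\Phi|_T$. We will transport $f$ to a pair of first integrals of $X$.

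**Step 2. The graph of the flow.** The germ $(p,\theta)\mapsto(p,\varphi^X_\theta p)$ has generic rank $4$. By Lemma 1(1), its formal rank is at most $4$.

By Gabrielov's theorem, the smallest analytic germ $\Gamma\subset\mathbb C^3\times\mathbb C^3$ containing its image is irreducible of dimension $4$, and $\Phi(p)=\Phi(p')$ on $\Gamma$. It contains the diagonal. The field $X$, acting on either factor, is tangent to $\Gamma$, because these two fields lift to $X-\partial_\theta$ and $\partial_\theta$.

Put $\Lambda=\Gamma\cap(\mathbb C^3\times T)$. It has pure dimension $3$.

**Step 3.** *The first projection maps every neighbourhood of $0$ in $\Lambda$ onto a neighbourhood of $0$ in $\mathbb C^3$.*

Let $K$ be the intersection of $\Lambda$ with a small closed ball. The set $\mathrm{pr}_1(K)$ is subanalytic. Suppose it is not a neighbourhood of $0$. The curve selection lemma [Hi] gives a real analytic arc $\gamma$ with $\gamma(0)=0$ and $\gamma(s)\notin\mathrm{pr}_1(K)$ for small $s>0$.

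Complexify $\gamma$ and put
$$\Gamma_\gamma=\{(s,p'):(\gamma(s),p')\in\Gamma\}.$$
This germ is cut out of $\mathbb C\times\Gamma$ by three equations, so its components have dimension at least $2$. Let $V$ be a component containing the curve $(s,\gamma(s))$, and let $d=\dim V$.

The flow of $X$ in the variable $p'$ preserves $V$. So the components of $V\cap\{s=0\}$ are invariant germs of dimension $d-1\ge1$. By Step 1, none lies in $T$. Hence
$$\dim\bigl(V\cap(\{0\}\times T)\bigr)\le d-2<\dim\bigl(V\cap(\mathbb C\times T)\bigr).$$
So $s$ is nonconstant on some component of $V\cap(\mathbb C\times T)$. It therefore takes all small values on any neighbourhood of the origin in that component. This contradicts the choice of $\gamma$.

**Step 4. Construction of the first integrals.** Let
$$\Lambda^{(2)}=\{(p,p',p''):(p,p')\in\Lambda,\ (p,p'')\in\Lambda\}.$$
On this germ $\Phi(p)=\Phi(p')=\Phi(p'')$. Consider a component that dominates the first factor $\mathbb C^3$. By Lemma 1(2), both its projections to $T$ are dominant. By Proposition 3, $f(p')=f(p'')$ on it.

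Fix representatives and a small compact neighbourhood $K$ of $0$ in $\Lambda$. Let $\mathcal E\subset\mathbb C^3$ be the union of the first projections of these two compact sets:

- the points of $K$ where $\Lambda$ is singular or $\mathrm{pr}_1|_\Lambda$ is not a local biholomorphism;
- the points of $K\times_{\mathbb C^3}K$ lying on a component of $\Lambda^{(2)}$ that does not dominate $\mathbb C^3$.

Then $\mathcal E$ is compact and lies in a countable union of complex submanifolds of dimension at most $2$. So its $5$-dimensional Hausdorff measure is zero.

By Step 3, there is a ball $N$ about $0$ contained in the projection of the interior of $K$. For $p\in N\setminus\mathcal E$ define
$$\tilde f(p)=f(p'),\qquad\text{where }(p,p')\in K.$$
The value does not depend on the choice of $p'$, because any triple $(p,p',p'')$ arising from two choices lies on a dominant component of $\Lambda^{(2)}$.

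Locally $\tilde f=f\circ\mathrm{pr}_2\circ\mathrm{pr}_1^{-1}$, so $\tilde f$ is holomorphic. It is also bounded. A closed subset of a domain in $\mathbb C^3$ with zero $5$-dimensional Hausdorff measure is removable for bounded holomorphic functions [Ch, Appendix 1]. Hence $\tilde f$ extends holomorphically to $N$.

The flow of $X$ on the first factor preserves $\Lambda$, so $X\tilde f=0$. By Lemma 1(2), $\mathrm{pr}_2$ is dominant on each component of $\Lambda$ that dominates $\mathbb C^3$. Since $f$ is dominant, $\tilde f$ has generic rank two. Its components are the required first integrals.

**Step 5. Smooth invariance.** Let $X$ have independent holomorphic first integrals $F,G$. Let $h$ be a germ of $C^\infty$ diffeomorphism taking the leaves of $Y$ to those of $X$. Let $U\in\mathbb C[[p,\bar p]]^4$ be the Taylor series of $(F,G,\bar F,\bar G)\circ h$. Its Jacobian matrix has rank $4$, since the Taylor series of $h$ is a formal automorphism.

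The four functions are constant on the leaves of $Y$, so $YU=0$. The field $Y$ involves only the variables $p$. Hence, in each component of $U$, the coefficient of every monomial $\bar p^\alpha$ is a formal first integral of $Y$.

Suppose no two of these coefficients are independent. Then $\partial U/\partial p$ has rank at most $1$. Conjugation permutes the components of $U$, so $\partial U/\partial\bar p$ also has rank at most $1$. The Jacobian matrix of $U$ then has rank at most $2$, a contradiction.

Thus $Y$ has two independent formal first integrals. By Steps 1–4, it is completely integrable. ∎

## References

[BCR] A. Belotto da Silva, O. Curmi, G. Rond, *A proof of A. Gabrielov's rank theorem*, arXiv:2008.13130.

[BKRR] A. Belotto da Silva, M. Klimeš, J. Rebelo, H. Reis, *A remark on first integrals of vector fields*, arXiv:2110.13072.

[Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

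[CM] D. Cerveau, J.-F. Mattei, *Formes intégrables holomorphes singulières*, Astérisque 97 (1982).

[CS] L. Câmara, B. Scárdua, *Closed orbits and integrability for singularities of complex vector fields in dimension three*, arXiv:1407.4560.

[Ga] A. M. Gabrielov, *Formal relations among analytic functions*, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).

[Gr] H. Grauert, *Über Modifikationen und exzeptionelle analytische Mengen*, Math. Ann. 146 (1962), 331–368.

[Hi] H. Hironaka, *Subanalytic sets*, in Number Theory, Algebraic Geometry and Commutative Algebra, Kinokuniya, 1973.

[Ho] H. Holmann, *Komplexe Räume mit komplexen Transformationsgruppen*, Math. Ann. 150 (1963).

[Ka] B. Kaup, *Über offene analytische Äquivalenzrelationen auf komplexen Räumen*, Math. Ann. 183 (1969).

[Ma] B. Malgrange, *Frobenius avec singularités. 2. Le cas général*, Invent. Math. 39 (1977).

[MM] J.-F. Mattei, R. Moussu, *Holonomie et intégrales premières*, Ann. Sci. École Norm. Sup. 13 (1980), 469–523.

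[PR] S. Pinheiro, H. Reis, *Topological aspects of completely integrable foliations*, arXiv:1209.2956.

[Ri] J. Ribón, *Completely integrable foliations: singular locus, invariant curves and topological counterparts*, arXiv:2501.04110.

[Su] M. Suzuki, *Sur les intégrales premières de certains feuilletages analytiques complexes*, in Lecture Notes in Math. 670, Springer.
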